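\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Om{\Omega}
\def\na{\nabla}
\def\pa{\partial}
\def\ep{\epsilon}
\def\cH{\mathcal H}
\def\cB{\mathcal B}

\title{Optimal boundary regularity for the improved Moser--Trudinger inequality with mean value zero and for its extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 46E35, 26D10.}
\footnotetext{\emph{Key words and phrases}: Moser--Trudinger inequality, extremal functions, Dini condition, relative isoperimetric inequality, capacity.}

\begin{abstract}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain whose boundary is $C^1$ with modulus of continuity $\sigma$, convex edges and corners being allowed. We prove the Moser--Trudinger inequality with the sharp exponent for functions with mean value zero satisfying $\|\na u\|_n^n-\alpha N(u)^n\le1$, provided that $\sigma$ is a Dini modulus. Here $N$ is a lower order seminorm, such as any $L^p(\Om)$ or $L^p(\pa\Om)$ norm with $p<\infty$, and $\alpha$ is below the associated first eigenvalue. Extremal functions exist if $\int_0^r\sigma(s)\,ds/s=o(|\ln r|^{-1/(n-1)})$. Both conditions on $\sigma$ are sharp in every dimension. In particular, there is a bounded $C^1$ domain on which the unperturbed inequality holds and has no extremal function. This improves the theorems of Nguyen, which concern smooth domains and $N(u)=\|u\|_n$.
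\end{abstract}

\section{Introduction}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. We write $n'=n/(n-1)$, and $\omega_{n-1}$ for the area of the unit sphere. Moser \cite{Moser} showed that
\begin{equation}\label{eq:MT}
\sup_{u\in W_0^{1,n}(\Om),\ \|\na u\|_n\le1}\int_\Om e^{\beta|u|^{n'}}dx<\infty
\end{equation}
exactly when $\beta\le n\omega_{n-1}^{1/(n-1)}$. The critical supremum is attained, by the work of Carleson and Chang \cite{CC} for balls and of Flucher \cite{Flucher} and Lin \cite{Lin} for general domains.

When $W^{1,n}_0(\Om)$ is replaced by
\[
\cH=\Big\{u\in W^{1,n}(\Om):\int_\Om u\,dx=0\Big\},
\]
the boundary enters the problem. On a smooth domain the critical exponent drops to $\beta_n=n(\omega_{n-1}/2)^{1/(n-1)}$. This is due to Chang and Yang \cite{CY} in the plane, to Leckband \cite{Leckband} for balls, and to Cianchi \cite{Cianchi} in general. Chang and Yang also allow corners, and Cianchi allows boundaries with H\"older continuous normal and finitely many conical points; the exponent then depends on the smallest angle. Yang \cite{Yang} found extremal functions on smooth domains.

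Following Tintarev's refinement of \eqref{eq:MT} in \cite{Tintarev} and the planar result \cite{NN}, Nguyen \cite{Nguyen} proved that, on a smooth domain,
\begin{equation}\label{eq:Nguyen}
\sup_{u\in\cH,\ \|\na u\|_n^n-\alpha\|u\|_n^n\le1}\int_\Om e^{\beta_n|u|^{n'}}dx
\end{equation}
is finite and attained for $0\le\alpha<\inf\{\|\na u\|_n^n:u\in\cH,\ \|u\|_n=1\}$. Later work in dimension two treats surfaces with smooth boundary \cite{Zhang} and singular weights \cite{Zhu}. For $L^p$ remainders under the Dirichlet condition, see \cite{GL} and its references. The argument in \cite{Nguyen} relies on elliptic estimates up to the boundary and on the expansion of a Green function.

The purpose of this paper is to determine how much boundary regularity each of the two assertions about \eqref{eq:Nguyen} requires. We also allow edges, corners and general remainder terms.

A \emph{modulus} is a continuous, concave, nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A bounded domain $\Om$ is a \emph{$C^{1,\sigma}$ domain with corners} if each boundary point has a neighborhood $U$ and a $C^1$ diffeomorphism $\Psi:U\to\Psi(U)$ such that
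\[
|d\Psi(x)-d\Psi(y)|\le C\sigma(|x-y|),\qquad \Psi(\Om\cap U)=\Pi\cap\Psi(U),
\]
where $\Pi=\{l_1>0,\dots,l_k>0\}$ for some linear forms $l_i$. If $\Pi$ is always a half-space, $\Om$ is a \emph{$C^{1,\sigma}$ domain}. Convex polytopes, half-balls and finite circular cylinders are domains with corners, with $\sigma(r)=r$. The tangent cone at $x\in\pa\Om$ is convex. We denote its solid angle by $\theta(x)$ and put
\[
\beta_\Om=n\big(\inf_{x\in\pa\Om}\theta(x)\big)^{\frac1{n-1}} .
\]
Thus $\beta_\Om=\beta_n$ when there are no corners.

Let $N\not\equiv0$ be a seminorm on $\cH$ such that, for some $1\le q<n$,
\begin{equation}\label{eq:N}
N(u)\le C\|\na u\|_q,\qquad\text{and}\qquad N(u_j)\to0\ \text{ whenever }u_j\rightharpoonup0\text{ in }\cH .
\end{equation}
Examples are the norms of $L^p(\Om)$ and $L^p(\pa\Om)$ for $1\le p<\infty$, and $(\int_\Om V|u|^ndx)^{1/n}$ for $0\le V\in L^p(\Om)$, $p>1$. Set
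\[
\lambda_N(\Om)=\inf\{\|\na u\|_n^n:u\in\cH,\ N(u)=1\},\qquad \|u\|_{N,\alpha}^n=\|\na u\|_n^n-\alpha N(u)^n .
\]
We begin with the inequality.

\begin{theorem}\label{Main1}
Let $\Om$ be a $C^{1,\sigma}$ domain with corners, where $\int_0^1\sigma(s)\,ds/s<\infty$. If $N$ satisfies \eqref{eq:N} and $0\le\alpha<\lambda_N(\Om)$, then
\begin{equation}\label{eq:main}
\sup_{u\in\cH,\ \|u\|_{N,\alpha}\le1}\int_\Om e^{\beta_\Om|u|^{n'}}dx<\infty .
\end{equation}
No larger exponent can replace $\beta_\Om$.
\end{theorem}

A rate in the Dini condition gives extremal functions.

\begin{theorem}\label{Main2}
In the setting of Theorem \ref{Main1}, suppose also that
\begin{equation}\label{eq:rate}
\liminf_{r\to0}\ |\ln r|^{\frac1{n-1}}\int_0^r\frac{\sigma(s)}s\,ds=0 .
\end{equation}
Then the supremum in \eqref{eq:main} is attained by some $u^*\in\cH$ with $\|u^*\|_{N,\alpha}=1$.
\end{theorem}

Both hypotheses on $\sigma$ are sharp, already without corners and without a remainder term.

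\begin{theorem}\label{Main3}
Let $n\ge2$ and $\alpha=0$.
\begin{enumerate}
\item[(i)] For every modulus with $\int_0^1\sigma(s)\,ds/s=\infty$, there is a $C^{1,\sigma}$ domain on which the supremum in \eqref{eq:main} is infinite.
\item[(ii)] Let $\sigma(r)=|\ln r|^{-n/(n-1)}$ for small $r$, so that the limit in \eqref{eq:rate} is finite and positive. There is a $C^{1,\sigma}$ domain on which the supremum in \eqref{eq:main} is finite and not attained.
\end{enumerate}
\end{theorem}

For $\sigma(r)=|\ln r|^{-a}$ the answer is therefore complete. The inequality holds on all $C^{1,\sigma}$ domains if and only if $a>1$, and it has extremal functions on all of them if and only if $a>n/(n-1)$. The two theorems of \cite{Nguyen} are the case of a smooth domain and $N=\|\cdot\|_n$. To our knowledge, Theorem \ref{Main2} is new even for $\alpha=0$ on a cube in $\R^3$. Nonexistence of extremal functions on bounded planar domains is known for perturbations of the functional in \eqref{eq:MT}; see Mancini and Thizy \cite{MT}, Thizy \cite{Thizy}, and Chen, Jiang, Lu and Zhu \cite{CJLZ}. In Theorem \ref{Main3}(ii) the functional is unperturbed, and the obstruction comes from the boundary alone.

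The proofs use no elliptic regularity, but they build on several known ideas. The reduction to one variable by a relative isoperimetric inequality comes from \cite{CY,Cianchi}, and a logarithmic error condition analogous to $a>1$ appears in the Adams inequalities of Fontana and Morpurgo \cite{FM}. Comparing the supremum with a concentration level is the scheme of \cite{CC}. We express this level through an isocapacitary function in the sense of Maz'ya \cite{Mazya}. Our test functions adapt the transplantation of \cite{Flucher,Lin}, with a capacitary potential in place of the Green function. The use of near equality in H\"older's inequality goes back to \cite{Moser}; see also \cite{LS}.

Section \S2 contains the reduction to one variable. In Section \S3 we estimate the functional on concentrating functions from above and from below. The domains of Theorem \ref{Main3} are studied in Section \S4, and the three theorems are proved in Section \S5.

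\section{Isoperimetric and capacity estimates}
Let $\Om$ be a $C^{1,\sigma}$ domain with corners; it is in particular a Lipschitz domain. We write $\beta=\beta_\Om$, $\bar u$ for the mean value of $u$, and $P(F)$ for the perimeter of $F$ relative to $\Om$. The letters $c,C$ denote positive constants. For $u\in W^{1,n}(\Om)$ put
\[
D(u;F)=\beta^{1-n}\int_F|\na u|^ndx,\quad D(u)=D(u;\Om),\quad E(u)=D(u)-\alpha\beta^{1-n}N(u-\bar u)^n .
\]
Since $0\le\alpha<\lambda_N(\Om)$, we have $cD\le E\le D$. Let
\[
\cB=\{u\in\cH:E(u)\le1\},\qquad J(u)=\int_\Om\big(e^{|u|^{n'}}-1\big)dx,\qquad S=\sup_{\cB}J>0 .
\]
By scaling, the supremum in \eqref{eq:main} equals $|\Om|+S$, and it is attained exactly when $S$ is. By \eqref{eq:N}, the set $\cB$ is weakly sequentially compact.

Given a function $\eta$, we say that a set $F\subset\Om$ satisfies $(I_\eta)$ if
\[
\beta|F|\le(1+\eta(t))P(F)^{n'},\qquad\text{where }|F|=e^{-t}.
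\]

\begin{lemma}\label{iso}
There are $C$ and $t_0\ge1$ such that every $F\subset\Om$ with $0<|F|\le e^{-t_0}$ satisfies $(I_{\eta_0})$, where $\eta_0(t)=C\sigma(e^{-t/(2n)})+Ce^{-t/(2n)}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an open convex cone with solid angle $\theta$. The isoperimetric inequality of Lions and Pacella \cite{LP}, in its functional form, states that
$(n\theta^{1/(n-1)})^{1/n'}\|f\|_{n'}\le\int_\Sigma|\na f|$ for $f\in BV(\Sigma)$ with bounded support. We claim that
\begin{equation}\label{eq:local}
\beta^{1/n'}\|f\|_{n'}\le(1+C\sigma(r))\int_\Om|\na f|
\end{equation}
if $f\in BV(\Om)$ vanishes outside a compact subset of a ball $B$ of small radius $r$.

If $B$ misses $\pa\Om$, take $\Sigma=\R^n$. Otherwise $B$ lies well inside one of finitely many charts. Fix $y\in\Psi(B\cap\pa\Om)$, and let $I$ be the set of those $i$ for which $l_i$ has a zero in $\Psi(B)$. The other forms are positive on $\Psi(B)$. By Hoffman's theorem \cite{Hoffman}, the distance from a point to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation. Hence there is $z\in\overline\Pi$ with $|z-y|\le Cr$ and $l_i(z)=0$ for $i\in I$. Put $x_0=\Psi^{-1}(z)\in\pa\Om$ and $\Phi=d\Psi(x_0)^{-1}(\Psi-z)$. Then $\Phi(\Om\cap B)=\Sigma\cap\Phi(B)$, where $\Sigma$ is the tangent cone at $x_0$, and $|d\Phi-\mathrm{Id}|\le C\sigma(r)$ on $B$. A change of variables gives \eqref{eq:local}.

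Take a smooth partition of unity $\{\chi_j\}$ subordinate to balls of radius $r$, with $\sum|\na\chi_j|\le C/r$. Then
\begin{equation}\label{eq:partition}
\sum_j\int_\Om|\na(\chi_j1_F)|\le P(F)+C|F|/r .
\end{equation}
Since $|F|^{1/n'}\le\sum\|\chi_j1_F\|_{n'}$, the lemma follows from \eqref{eq:local} and \eqref{eq:partition} with $r=|F|^{1/(2n)}$.
\end{proof}

We take $t_0$ so large that $e^{-t_0}\le|\Om|/2$ and $\eta_0(t_0)\le1$. Poincar\'e's inequality gives
\begin{equation}\label{eq:mean}
|\bar v|\le C\|\na v\|_1\qquad\text{if }|\{v\ne0\}|\le e^{-t_0}.
\end{equation}
For $u\in W^{1,n}(\Om)$ and $t>-\ln|\Om|$ define
\[
w(t)=w_u(t)=\inf\{k\ge0:|\{|u|>k\}|\le e^{-t}\}.
\]
This function is nondecreasing, $|\{|u|>w(t)\}|\le e^{-t}\le|\{|u|\ge w(t)\}|$, and
\begin{equation}\label{eq:J}
J(u)=\int_{-\ln|\Om|}^\infty\big(e^{w^{n'}}-1\big)e^{-t}dt .
\end{equation}
We need the following local form of the P\'olya--Szeg\H{o} principle.

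\begin{lemma}\label{PS}
Let $\eta\ge0$ be continuous and nonincreasing on $[a,b]$. Suppose that $\{|u|>k\}$ satisfies $(I_\eta)$ whenever $w(a)<k<w(b)$, and let $F=\{w(a)<|u|<w(b)\}$. Then $w$ is absolutely continuous on $[a,b]$, and
\[
\int_a^b\frac{(w')^n}{(1+\eta)^{n-1}}dt\le D(u;F),\qquad w(b)-w(a)\le\Big(\int_a^b(1+\eta)dt\Big)^{1/n'}D(u;F)^{1/n}.
\]
\end{lemma}

\begin{proof}
For $a\le s<t\le b$, the set $F'=\{w(s)<|u|<w(t)\}$ has measure at most $e^{-s}-e^{-t}$. The coarea formula and H\"older's inequality give
\[
(w(t)-w(s))\Big(\frac{\beta e^{-t}}{1+\eta(s)}\Big)^{1/n'}\le\int_{F'}|\na u|\,dx\le(\beta|F'|)^{1/n'}D(u;F')^{1/n}.
\]
Thus $w(t)-w(s)\le[(1+\eta(s))(e^{t-s}-1)]^{1/n'}D(u;F')^{1/n}$. Summing over disjoint intervals proves absolute continuity. Letting $t\downarrow s$ and integrating gives the first inequality. The second follows by H\"older's inequality.
\end{proof}

In particular $w$ is continuous on $[t_0,\infty)$. For such $t$, we have $w(t)\ge k$ if and only if $|\{|u|\ge k\}|\ge e^{-t}$. Our main tool is the function
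\[
M(t)=\sup_{u\in\cB}w_u(t)^{n'},\qquad t\ge t_0 .
\]
It is finite because $w_u(t)\le e^t\|u\|_1$. If $u_j\to u$ in measure, then $w_{u_j}\to w_u$ at every continuity point of $w_u$. Hence $M(t)$ is attained for $t>t_0$. By homogeneity,
\begin{equation}\label{eq:M}
w_v(t)\le M(t)^{1/n'}E(v)^{1/n}+|\bar v|\qquad\text{for all }v\in W^{1,n}(\Om).
\end{equation}
The next proposition shows that, at high levels, the remainder term and the mean value constraint cause only exponentially small errors.

\begin{proposition}\label{split}
Let $\kappa=1/q-1/n$ and $\gamma=\kappa/(2n)$, and put
\[
\eta(t)=\eta_0(t)+e^{-\gamma t},\qquad M_+(t)=M(t)+e^{-\gamma t}(1+M(t)).
\]
If $t_0$ is large enough, then for all $u\in\cH$ and $s\ge t_0$,
\[
\frac{w(s)^n}{M_+(s)^{n-1}}+\int_s^\infty\frac{(w')^n}{(1+\eta)^{n-1}}dt\le E(u).
\]
\end{proposition}

\begin{proof}
Let $v$ be the truncation of $u$ at the levels $\pm w(s)$. For $j\ge0$ let $F_j=\{w(s+j)<|u|<w(s+j+1)\}$ and $d_j=D(u;F_j)$. Since $\na u=0$ a.e.\ on each level set, $D(u)=D(v)+\sum d_j$. Put
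\[
\mu=e^{-\kappa s/2},\qquad X=\sum_je^{-n\kappa(s+j)/2}d_j,\qquad\delta=\|\na(u-v)\|_q .
\]
As $|F_j|\le e^{-s-j}$, two applications of H\"older's inequality give
\[
\delta\le C\sum_je^{-\kappa(s+j)}d_j^{1/n}\le C\mu X^{1/n}.
\]
By \eqref{eq:mean} applied to $u-v$, we have $|\bar v|\le C\delta$, so $\mu^{-1}|\bar v|^n\le CX$. By \eqref{eq:N},
\[
N(u)^n\le(1+\mu)N(v-\bar v)^n+C\mu^{1-n}\delta^n\le N(v-\bar v)^n+C\mu E(v)+CX .
\]
Consequently
\[
E(u)\ge\Big[(1-C\mu)E(v)+\mu^{-1}|\bar v|^n\Big]+\sum_j\big(1-Ce^{-n\kappa(s+j)/2}\big)d_j .
\]
For large $t_0$, the sum dominates the integral in the statement, by Lemmas \ref{iso} and \ref{PS}. Since $w_v(s)=w(s)$, \eqref{eq:M} and H\"older's inequality show that the bracket is at least
\[
w(s)^n\Big(M(s)(1-C\mu)^{-\frac1{n-1}}+\mu^{\frac1{n-1}}\Big)^{1-n}\ge w(s)^nM_+(s)^{1-n}.\qedhere
\]
\end{proof}

From now on $\eta$ is the function in Proposition \ref{split}. For the rest of this section and in Section \S3, we assume that $\int_0^1\sigma(s)\,ds/s<\infty$. Then
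\begin{equation}\label{eq:Theta}
\Theta(t):=\int_t^\infty\eta\le C\int_0^{e^{-t/(2n)}}\frac{\sigma(s)}s\,ds+Ce^{-\gamma t}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
For $t\ge s\ge t_0$ put $y_s(t)=M_+(s)+\int_s^t(1+\eta)$. Given $u\in\cB$, define $W_s$ on $[0,\infty)$ as follows: $W_s(0)=0$, $W_s$ is linear on $[0,M_+(s)]$, and $W_s(y_s(t))=w(t)$ for $t\ge s$. Proposition \ref{split} says that
\begin{equation}\label{eq:W}
\int_0^\infty(W_s')^ndy\le1 .
\end{equation}
Hence $w(t)^{n'}\le y_s(t)$, and therefore
\begin{equation}\label{eq:monotone}
M(t)-t\le M_+(s)-s+\int_s^t\eta,\qquad t\ge s\ge t_0 .
\end{equation}
Taking $s=t_0$ gives $M(t)\le t+C$, so $M_+(t)-M(t)\le Cte^{-\gamma t}$. Letting $t\to\infty$ and then $s\to\infty$ in \eqref{eq:monotone}, we find that
\begin{equation}\label{eq:A}
A:=\lim_{t\to\infty}(M(t)-t)\in[-\infty,\infty)\ \text{ exists},\qquad M(s)-s\ge A-\Theta(s)-Cse^{-\gamma s}.
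\end{equation}

We shall use two classical inequalities in one variable. Let $W$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $W(0)=0$, and let $H=1+\frac12+\dots+\frac1{n-1}$. Moser \cite{Moser} proved that $\int_0^\infty e^{W^{n'}-y}dy\le C(n)$ if $\int_0^\infty(W')^ndy\le1$. Carleson and Chang \cite{CC} proved that
\begin{equation}\label{eq:CC}
\int_0^\infty e^{n'W-y}dy\le\exp\Big(H+\frac1{n-1}\int_0^\infty(W')^ndy\Big).
\end{equation}
By \eqref{eq:W}, Moser's inequality applies to $\vartheta^{1/n'}W_{t_0}(y/\vartheta)$ for any $\vartheta>0$. Since $y_{t_0}'\ge1$, we obtain
\begin{equation}\label{eq:Moser}
\int_{t_0}^{t_1}e^{\vartheta(w^{n'}-t)}dt\le C\exp\Big(\int_{t_0}^{t_1}\eta\Big),\qquad u\in\cB,\quad t_0<t_1\le\infty,\quad\vartheta\in\{\tfrac12,1\}.
\end{equation}
Here $C$ depends only on $n$ and on an upper bound for $M(t_0)$.

\section{Asymptotic behavior of concentrating functions}
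We first bound $J$ from above on functions for which a fixed part of the integral \eqref{eq:J} comes from large $t$. The order of the error term matters for Theorem \ref{Main3}(ii).

\begin{proposition}\label{upper}
For each $\delta>0$ there are $C$ and $L_0$ with the following property. If $u\in\cB$, $t_1\ge L_0$ and $\int_{t_1}^\infty e^{w^{n'}-t}dt\ge\delta$, then there is $L\ge t_1$ such that, with $s=L-\sqrt L$,
\[
J(u)\le\exp\big(H+M(s)-s+2\sqrt L\,\eta(s)\big)+CL^{-\frac1{n-1}} .
\]
The constants depend only on $n,\delta,\gamma,t_0$ and on upper bounds for $|\Om|$, $M(t_0)$ and $\Theta(t_0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Moser} with $\vartheta=1/2$, there is $L\ge t_1$ with $w(L)^{n'}\ge L-C$. Put
\[
z=L^{1/n}w,\qquad Z=L^{1/n}W_{t_0},\qquad Y=y_{t_0}(L).
\]
We have $|y_{t_0}(t)-t|\le C$, $\int_0^\infty(Z')^n\le L$ and $|Z(Y)-L|\le C$. The inequality $x^n\ge1+n(x-1)+|x-1|^n$, valid for $x\ge0$, yields
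\[
\int_0^Y|Z'-1|^ndy+\int_Y^\infty(Z')^ndy\le L-Y-n(Z(Y)-Y)\le C .
\]
Integrating from $0$ or from $Y$ and using H\"older's inequality, we get for $t\ge t_0$
\begin{equation}\label{eq:shape}
|z(t)-m|\le b:=C(1+d)^{1/n'},\qquad\text{where }m=\min\{t,L\},\quad d=\min\{t,|t-L|\}.
\end{equation}
Now $w^{n'}=L^{-1/(n-1)}z^{n'}$ and $(m+b)^{n'}\le m^{n'}+2m^{1/(n-1)}b+b^{n'}$. Moreover $t-m(m/L)^{1/(n-1)}\ge d/(2n)$. For large $L_0$ it follows that
\begin{equation}\label{eq:decay}
w(t)^{n'}-t\le C-\frac d{4n},\qquad w(t)^{n'}\le Ct^{n'}L^{-\frac1{n-1}}\qquad(t\ge t_0).
\end{equation}
Hence the range $|t-L|\ge\sqrt L$ contributes at most $CL^{-1/(n-1)}$ to \eqref{eq:J}. To see this, use the monotonicity of $w$ for $t\le t_0$, the bound $e^x-1\le xe^x$ for $t_0\le t\le L/2$, and the first estimate in \eqref{eq:decay} for the remaining $t$.

Let $|t-L|\le\sqrt L$. Apply $x^{n'}\le1+n'(x-1)+(x-1)^2$ to $x=z/L$, and use $e^{-a}\ge1-a$. This gives
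\[
e^{w^{n'}-t}\le e^{n'z-\frac L{n-1}-t}+\frac{(z-L)^2}L\,e^{w^{n'}-t}.
\]
By \eqref{eq:shape} and \eqref{eq:decay}, the last term has integral at most $C/L$ over this range. In the other term we substitute $y=y_s(t)$, noting that $y_s'\ge1$ and $y_s(t)-t\le M_+(s)-s+2\sqrt L\,\eta(s)$. Then \eqref{eq:W} and \eqref{eq:CC}, applied to $L^{1/n}W_s$, bound its integral by
\[
\exp\big(H+M_+(s)-s+2\sqrt L\,\eta(s)\big).
\]
This exponent is bounded above, since $(s-t_0)\eta(s)\le\Theta(t_0)$. Replacing $M_+$ by $M$ therefore costs at most $Cse^{-\gamma s}$.
\end{proof}

We next construct test functions. Nothing is assumed about the place where they concentrate or about the shape of their level sets.

\begin{proposition}\label{lower}
Suppose that $A>-\infty$. Then, for all large $L$,
\[
S\ge e^{A+H}+cL^{-\frac1{n-1}}-C\,\Theta(L/13).
\]
In particular $S\ge e^{A+H}$, and the inequality is strict if \eqref{eq:rate} holds.
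\end{proposition}

\begin{proof}
Let $m=M(2L)=2L+O(1)$. Multiplying a maximizer for $M(2L)$ by $m^{1/n}$, we obtain $G\in\cH$ with
\[
E(G)=w(2L)=m,\qquad\text{where }w=w_G .
\]
By \eqref{eq:M}, $w(L/13)^{n'}\le m^{1/(n-1)}(L/13+C)<(L/2)^{n'}$. Therefore
\begin{equation}\label{eq:small}
w(L/13)<L/2,\qquad|\{|G|\ge L/2\}|\le e^{-L/13}.
\end{equation}

We first determine how the energy of $G$ is distributed among its levels. Let $\psi$ be a Borel function that vanishes outside $(L/2,m)$, with $|\psi|\le1$, and put
\[
G_\psi=G+\operatorname{sgn}(G)\int_0^{|G|}\psi(k)\,dk .
\]
By \eqref{eq:small}, $\|\na(G_\psi-G)\|_q\le Ce^{-cL}\sup|\psi|$. So \eqref{eq:N} and \eqref{eq:mean} give $|\overline{G_\psi}|\le Ce^{-cL}\sup|\psi|$ and
\begin{equation}\label{eq:Epsi}
E(G_\psi)=m+\beta^{1-n}\int_\Om\big[(1+\psi(|G|))^n-1\big]|\na G|^ndx+O\big(e^{-cL}\sup|\psi|\big).
\end{equation}
For $|s|\le1$, \eqref{eq:M} and Young's inequality imply
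\[
m+s\int\psi\,dk\le m^{1/n'}E(G_{s\psi})^{1/n}+|\overline{G_{s\psi}}|\le m+\frac{E(G_{s\psi})-m}n+|\overline{G_{s\psi}}| .
\]
Letting $s\to0$ from both sides, we obtain, uniformly in $\psi$,
\begin{equation}\label{eq:equi}
\beta^{1-n}\int_\Om\psi(|G|)|\na G|^ndx=\int\psi\,dk+O(e^{-cL}).
\end{equation}

Next we bound the measure of the level sets from below. Let $L/2\le k\le m$, and choose $t\in(L/13,2L]$ with $w(t)=k$. Lemma \ref{PS} and \eqref{eq:equi} give
\[
(m-k)^n\le(2L-t+\Theta(t))^{n-1}(m-k+Ce^{-cL}).
\]
For nonnegative numbers, $x^n\le y^{n-1}(x+\varepsilon)$ implies $x\le y+\varepsilon$. Hence $m-k\le2L-t+\Theta(t)+Ce^{-cL}$. Together with \eqref{eq:A}, this yields
\begin{equation}\label{eq:volume}
|\{|G|\ge k\}|\ge e^{-t}\ge\big(1-2\Theta(L/13)-Ce^{-cL}\big)e^{A-k},\qquad L/2\le k\le m .
\end{equation}
For $t_0\le t\le2L$, Proposition \ref{split} gives
\[
m-w(t)\le(2L-t+C)^{1/n'}m^{1/n}\le\frac{2L-t+C}{n'}+\frac mn ,
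\]
so $n'w(t)\ge t-C$. Thus $w\ge1$ at a point independent of $L$. By \eqref{eq:small},
\begin{equation}\label{eq:bulk}
|\{1\le|G|<L/2\}|\ge c .
\end{equation}

Now let $f(k)=L-(n-1)\ln\big(1+e^{(L-k)/(n-1)}\big)$. Then $0<f'<1$ and $(n-1)f''=-f'(1-f')$, whence
\[
\int_\R\big(f'-(f')^n\big)dk=(n-1)\int_0^1\frac{1-x^{n-1}}{1-x}dx=(n-1)H .
\]
The part of this integral outside $(L/2,m)$ is $O(e^{-cL})$, and so are $f(L/2)-L/2$ and $f(m)-L$. Take $\phi=G_\psi$ with $\psi=f'-1$ on $(L/2,m)$. By \eqref{eq:Epsi} and \eqref{eq:equi},
\[
E(\phi)=m+\int_{L/2}^m\big((f')^n-1\big)dk+O(e^{-cL})=L-(n-1)H+O(e^{-cL}).
\]
Our test function is $u=(\phi-\bar\phi)/E(\phi)^{1/n}\in\cB$. On the set in \eqref{eq:bulk} we have $\phi=G$, so this set contributes at least $cL^{-1/(n-1)}$ to $J(u)$.

On $\{|G|\ge L/2\}$ we have $|\phi-\bar\phi|=f(\min\{|G|,m\})+O(e^{-cL})$. Young's inequality gives $|u|^{n'}\ge n'|\phi-\bar\phi|-E(\phi)/(n-1)$. Hence, on this set,
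\[
e^{|u|^{n'}}\ge(1-Ce^{-cL})\,\Gamma(\min\{|G|,m\}),\qquad\Gamma(k)=e^{L+H}\big(1+e^{\frac{L-k}{n-1}}\big)^{-n}.
\]
As $\Gamma$ is increasing, \eqref{eq:volume} and the layer cake formula give
\[
\int_{\{|G|\ge L/2\}}e^{|u|^{n'}}dx\ge\big(1-2\Theta(L/13)-Ce^{-cL}\big)\,e^A\int_{L/2}^m\Gamma(k)e^{-k}dk .
\]
The substitution $x=e^{(L-k)/(n-1)}$ shows that the last integral equals
\[
e^H\int_0^\infty\frac{(n-1)x^{n-2}}{(1+x)^n}dx+O(e^{-cL})=e^H+O(e^{-cL}).
\]
Adding the two contributions and using \eqref{eq:small}, we obtain the stated bound. The last assertion follows from \eqref{eq:Theta}.
\end{proof}

\section{Capacity estimates near a rough boundary point}
In this section $\alpha=0$, so $E=D$ and we may take $q=1$. We write $B_r$ for the ball centered at $0$, and $B_r^+=B_r\cap\{x_n>0\}$. Fix a smooth bounded domain $\Om_0$ with $\Om_0\cap B_1=B_1^+$. Let $h\ge0$ be smooth on $\R$ and vanish on $(-\infty,1]$. Suppose that
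\begin{equation}\label{eq:h}
|h(\rho)|+|h'(\rho)|+|h''(\rho)|\le\sigma(e^{-\rho})
\end{equation}
for a modulus $\sigma$ such that $\sigma(1)$ is below a small fixed constant. Define
\[
\Psi(x)=x-|x|\,h(-\ln|x|)\,e_n,\qquad\Om=\Psi^{-1}(\Om_0).
\]
The map $\Psi$ is the identity outside $B_{1/e}$, and
\begin{equation}\label{eq:Psi}
|d\Psi(x)-\mathrm{Id}|\le\sigma(|x|),\qquad|d^2\Psi(x)|\le C\sigma(|x|)/|x| .
\end{equation}
So $\Psi$ is a $C^1$ diffeomorphism of $\R^n$ with bi-Lipschitz constant at most $2$. Also $|d\Psi(x)-d\Psi(y)|\le C\sigma(|x-y|)$: use the first bound in \eqref{eq:Psi} if $|x-y|\ge|x|/2$, and otherwise the second bound and the concavity of $\sigma$. Thus $\Om$ is a $C^{1,\sigma}$ domain and $\beta=\beta_n$.

For $\rho>0$, the set $\Om\cap\pa B_{e^{-\rho}}$ is the spherical cap $\{x_n>|x|h(\rho)\}$. With $\theta_0=\omega_{n-1}/2$, its solid angle $\theta_\rho$ satisfies $\theta_0/2\le\theta_\rho\le\theta_0(1-ch(\rho))$. This loss of angle makes it profitable to concentrate further at $0$.

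\begin{lemma}\label{neck}
Let $r=e^{-\rho_0}<1$, and let $v\in W^{1,n}(\Om)$ be a nonconstant function that equals a constant $b$ on $\Om\cap B_r$. Then, with $c,C$ independent of $h$,
\[
\limsup_{t\to\infty}(M(t)-t)\ge\frac{|b-\bar v|^{n'}}{D(v)^{1/(n-1)}}+\ln|B_r^+|+c\int_{\rho_0}^\infty h\,d\rho-Cr^n .
\]
\end{lemma}

\begin{proof}
Let $m$ be the first term on the right. Replacing $v$ by a multiple of $v-\bar v$, we may assume that $\bar v=0$ and $D(v)=b=m$. For $\rho_1>\rho_0$, let $\phi$ be the continuous function of $\rho=-\ln|x|$ that vanishes for $\rho\le\rho_0$, is constant for $\rho\ge\rho_1$, and has derivative $n(\theta_0/\theta_\rho)^{1/(n-1)}$ in between. Let $p$ be its maximum. Since $\beta^{n-1}=n^{n-1}\theta_0$,
\[
D(\phi)=p\ge n(\rho_1-\rho_0)+c\int_{\rho_0}^{\rho_1}h\,d\rho,\qquad0\le\bar\phi\le Cr^n .
\]
We have $D(v+\phi)=m+p$, and $v+\phi=m+p$ on $\Om\cap B_{e^{-\rho_1}}$. This set has measure $e^{-t}$, where $t=n(\rho_1-\rho_0)-\ln|B_r^+|+o(1)$ as $\rho_1\to\infty$. By \eqref{eq:M} and Young's inequality, $M(t)\ge m+p-n'\bar\phi$. Now let $\rho_1\to\infty$.
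\end{proof}

We now choose $h$ for Theorem \ref{Main3}(ii). Fix a smooth $\zeta\ge0$ that vanishes on $(-\infty,1]$ and equals $x^{-n'}$ for $x\ge2$. For $K\ge1$, and $T\ge K^2$ large in terms of $K$, put
\[
h(\rho)=\frac KT\,\zeta\Big(\frac\rho T\Big),\qquad g(t)=\Big(1+\frac tT\Big)^{-\frac1{n-1}},\qquad\ep(t)=\frac{Kg(t)}{T+t}=(n-1)K|g'(t)| .
\]
Then \eqref{eq:h} holds for the modulus that equals $C\ep(-\ln r)$ on $(0,1]$ and is constant afterwards. It is concave when $T\ge3$, and it is $O(|\ln r|^{-n'})$ as $r\to0$.

Charts for $\Om$ are obtained by composing $\Psi$ with fixed smooth charts for $\Om_0$. The Poincar\'e constants of $\Om$ are comparable to those of $\Om_0$. Hence the results of Section \S2 hold with
\[
\eta(t)\le C\ep(t)+Ce^{-\gamma t},\qquad M(t_0)\le C,
\]
where $C,\gamma,t_0$ are independent of $K$ and $T$. In particular $\int_{t_0}^{\sqrt T}\eta\le C$. By \eqref{eq:monotone} and \eqref{eq:Moser}, there is $C_0>0$, independent of $K$ and $T$, such that
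\begin{equation}\label{eq:base}
M(t)-t\le C_0\quad(t_0\le t\le\sqrt T),\qquad\int_{-\ln|\Om|}^{\sqrt T}e^{w^{n'}-t}dt\le C_0\quad(u\in\cB).
\end{equation}
On the other hand, Lemma \ref{neck} with $\rho_0=1$ gives $A\ge cK-C$. We fix $K$ so large that
\begin{equation}\label{eq:K}
A\ge C_0+1 .
\end{equation}

From now on, constants may depend on $K$ but not on $T$. Thus $\Theta(t_0)\le C$ and $A\le C$. For $t\ge\sqrt T-1$ we have
\begin{equation}\label{eq:eps}
(1+t)^{-4}\le\ep(t)\le Kg(t)/t,\qquad\ep\big(t/(2n)\big)+\eta(t/2)\le C\ep(t),\qquad\int_t^\infty h\,d\rho\ge cg(t).
\end{equation}
By the first bound, any quantity that decays faster than all powers of $t$ is negligible compared with $\ep(t)$ in this range, once $T$ is large. The main result of this section is that $M(t)-t$ stays below its limit by a definite amount.

\begin{proposition}\label{gap}
If $T$ is large, then $M(t)-t\le A-cg(t)$ for all $t\ge t_0$.
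\end{proposition}

The proof uses three lemmas. The first locates the sets whose perimeter is smaller than in a half-space. We write $R(t)=e^{-t/n+2\sqrt t}$.

\begin{lemma}\label{dichotomy}
Let $F\subset\Om$ and $|F|=e^{-t}$, where $t\ge\sqrt T-1$. Then at least one of the following holds:
\[
\text{\rm(a)}\quad\beta|F|\le(1+Ce^{-\sqrt t})P(F)^{n'};\qquad\qquad\text{\rm(b)}\quad|F\cap B_{R(t)}|\ge(1-C\ep(t))|F| .
\]
\end{lemma}

\begin{proof}
Let $R=R(t)$, and use the partition of unity from Lemma \ref{iso} with $r=Re^{-\sqrt t}$. Call a ball of the partition inner if it lies in $B_R$, and outer otherwise. On inner balls, \eqref{eq:local} holds with the factor $1+C_1\ep(t)$. On outer balls $d\Psi$ oscillates by at most $Cr/R$, by \eqref{eq:Psi}. So there \eqref{eq:local} holds with the factor $1+Ce^{-\sqrt t}$.

Let $\lambda=|F\cap B_R|/|F|$. Applying H\"older's inequality to each term of $|F|=\sum\int_F\chi_j\,dx$, we get
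\[
|F|^{1/n'}\le\lambda^{1/n}\sum_{\rm inner}\|\chi_j1_F\|_{n'}+\sum_{\rm outer}\|\chi_j1_F\|_{n'} .
\]
If $\lambda^{1/n}(1+C_1\ep(t))>1$, then (b) holds. Otherwise \eqref{eq:partition} gives
\[
(\beta|F|)^{1/n'}\le(1+Ce^{-\sqrt t})\big(P(F)+Ce^{-\sqrt t}|F|^{1/n'}\big),
\]
which implies (a).
\end{proof}

The second lemma makes a function constant on a cross-section of a long cylinder. Its proof is a variant of Widman's hole-filling argument. Let $\mathbb S_+$ be the open unit hemisphere in $\R^n$.

\begin{lemma}\label{cylinder}
Let $\ell\ge1$ be an integer, $Q=(-\ell,\ell)\times\mathbb S_+$ and $v\in W^{1,n}(Q)$. There is $\tilde v\in W^{1,n}(Q)$ that has the same trace as $v$ on $\{\pm\ell\}\times\mathbb S_+$, has constant trace on $\{0\}\times\mathbb S_+$, and satisfies
\[
\int_Q|\na\tilde v|^n\le(1+Ce^{-c\ell})\int_Q|\na v|^n ,
\]
with $c,C$ depending only on $n$.
\end{lemma}

\begin{proof}
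Let $p(\rho)$ be the mean value of $v(\rho,\cdot)$ on $\mathbb S_+$, and let $z=v-p$. For $\chi=\chi(\rho)$ with $|\chi|,|\chi'|\le1$, put
\[
e_\chi(\rho)=\int_{\mathbb S_+}\big(|\na(p+\chi z)|^n-|p'|^n\big).
\]
For vectors $\xi_0,\xi$, the quantity $|\xi_0+\xi|^n-|\xi_0|^n-n|\xi_0|^{n-2}\xi_0\cdot\xi$ is comparable to $|\xi_0|^{n-2}|\xi|^2+|\xi|^n$. Since $\pa_\rho(\chi z)$ has mean value zero on $\mathbb S_+$, it follows that $e_\chi$ is comparable to
\[
\int_{\mathbb S_+}\big(|p'|^{n-2}|\na(\chi z)|^2+|\na(\chi z)|^n\big).
\]
The Poincar\'e inequalities in $L^2(\mathbb S_+)$ and $L^n(\mathbb S_+)$ then give $0\le e_\chi\le C_1e_1$.

Let $X_j=\int_{-j}^je_1\,d\rho$. For $0\le j<\ell$, take $\chi=\min\{1,(|\rho|-j)_+\}$. The energy of $p+\chi z$ exceeds that of $v$ by at most $C_1(X_{j+1}-X_j)-X_j$. If this is nonpositive for some $j$, we are done. Otherwise $X_{j+1}\ge(1+1/C_1)X_j$ for all $j<\ell$. Then $X_1\le Ce^{-c\ell}\int_Q|\na v|^n$, and we take $j=0$.
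\end{proof}

\begin{lemma}\label{inner}
Let $t\ge\sqrt T-1$, and let $F\subset\Om$ be a set of measure $e^{-t}$ that satisfies {\rm(b)}. If $v\in W^{1,n}(\Om)$ and $|v|\ge k$ on $F$, then
\[
k\le\big(t+A-cg(t)\big)^{1/n'}D(v)^{1/n}+|\bar v| .
\]
\end{lemma}

\begin{proof}
We may assume that $D(v)=1$. Write $\ep=\ep(t)$, $R=R(t)$ and $\ell=\lfloor t^{1/4}\rfloor$. The set $V=\{|\Psi|<2Re^{2\ell^2}\}$ has measure at most $e^{-t/2}$, and $|d\Psi-\mathrm{Id}|\le C\ep$ on $V$.

Divide $\Om\cap\{2R<|\Psi|<2Re^{2\ell^2}\}$ into $\ell$ shells, in each of which $\ln|\Psi|$ runs through an interval of length $2\ell$. One shell contributes at most $1/\ell$ to $D(v)$. Its image under $\Psi$ is a half-annulus, which is conformal to $Q$. The $n$-energy is conformally invariant, so Lemma \ref{cylinder} modifies $v$ in this shell to a function $\tilde v$ with
\[
D(\tilde v)\le1+C(\ep+e^{-c\ell})/\ell\le1+C\ep/\ell .
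\]
The function $\tilde v$ equals a constant $b$ on the middle section $\Om\cap\{|\Psi|=r\}$ of the shell.

Let $U=\Om\cap\{|\Psi|<r\}$ and $|U|=e^{-s}$, so that $0\le t-s\le C\sqrt t$. Let $v_1=b$ in $U$ and $v_1=\tilde v$ elsewhere, and let $v_2=\tilde v-v_1$. Then $D(v_1)+D(v_2)=D(\tilde v)$. Since $v-v_1$ vanishes outside $V$, \eqref{eq:mean} gives $|\bar v-\bar v_1|\le Ce^{-t/4}$.

The set $U$ contains $\Om\cap B_{r'}$ with $r'=(1-C\ep)r$. Here $\ln|B_{r'}^+|\ge-s-C\ep$, $-\ln r'\le t$ and $(r')^n\le\ep$. By Lemma \ref{neck} and \eqref{eq:eps},
\[
|b-\bar v_1|\le\big(s+A-cg(t)+C\ep\big)^{1/n'}D(v_1)^{1/n}.
\]
The function $v_2$ vanishes outside $U$, and $|v_2|\ge k-|b|$ on $F\cap B_R$. Thus $w_{v_2}(s)=0$ and $w_{v_2}(t+C\ep)\ge k-|b|$. By Lemma \ref{PS} and \eqref{eq:eps},
\[
k-|b|\le\big(t-s+C\ep\sqrt t\big)^{1/n'}D(v_2)^{1/n}.
\]
Adding the two estimates and using H\"older's inequality, we obtain
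\begin{align*}
k-|\bar v|&\le\big(t+A-cg(t)+C\ep\sqrt t\big)^{1/n'}(1+C\ep/\ell)^{1/n}+Ce^{-t/4}\\
&\le\big(t+A-cg(t)+C\ep\,t^{3/4}\big)^{1/n'}.
\end{align*}
Since $\ep\,t^{3/4}\le Kg(t)t^{-1/4}$, the lemma follows for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $\tau>\sqrt T$ and $u\in\cB$. For $t\in[\tau-1,\tau]$, let $v_t$ be the truncation of $u$ at $\pm w(t)$. Then $|\bar v_t|\le Ce^{-\tau/2}$ by \eqref{eq:mean}, and
\[
D(v_t)+D(u;\{w(t)<|u|<w(\tau)\})\le1 .
\]
Apply Lemma \ref{dichotomy} to the sets $\{|u|>k\}$ with $w(\tau-1)<k<w(\tau)$.

Suppose that all of them satisfy (a). We bound $w(\tau-1)$ by \eqref{eq:M} applied to $v_{\tau-1}$. We bound $w(\tau)-w(\tau-1)$ by Lemma \ref{PS}, with $Ce^{-\sqrt t}$ in place of $\eta$. H\"older's inequality then gives
\[
w(\tau)\le\big(M(\tau-1)+1+Ce^{-\sqrt\tau}\big)^{1/n'}+Ce^{-\tau/2}.
\]
Otherwise one of the sets satisfies (b). Its measure is $e^{-t}$ for some $t\in[\tau-1,\tau]$, and $k=w(t)$. Lemma \ref{inner} applied to $v_t$, together with Lemma \ref{PS} on $[t,\tau]$, gives in the same way
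\[
w(\tau)\le\big(\tau+A-cg(\tau)+C\ep(\tau)\big)^{1/n'}+Ce^{-\tau/2}.
\]
Put $a(t)=M(t)-t-A$. Taking the supremum over $u$ and using \eqref{eq:eps}, we find $C_1>0$ and $0<c_1\le1$ such that
\[
a(\tau)\le\max\big\{a(\tau-1)+C_1e^{-\sqrt\tau},\ -c_1g(\tau)\big\},\qquad\tau>\sqrt T .
\]
By \eqref{eq:base} and \eqref{eq:K}, $a\le-1\le-c_1g$ on $[t_0,\sqrt T]$. For large $T$ and $\tau>\sqrt T$, we also have $c_1(g(\tau-1)-g(\tau))\ge c\,\ep(\tau)\ge C_1e^{-\sqrt\tau}$. Induction in steps of length one gives $a\le-c_1g$ on $[t_0,\infty)$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $u\in\cB$. For $t\le t_0$ we have $w(t)^{n'}\le M(t_0)$. So \eqref{eq:J} and \eqref{eq:Moser}, with $\vartheta=1$ and $t_1=\infty$, show that $S<\infty$.

Now let $\beta'>\beta_\Om$, and choose $x_0\in\pa\Om$ with $n\theta(x_0)^{1/(n-1)}<\beta'$. The Moser functions $v_r=\min\{\ln^+(1/|x-x_0|),|\ln r|\}$ have bounded mean values, and $\|\na v_r\|_n^n=(\theta(x_0)+o(1))|\ln r|$ as $r\to0$. The functions $u_r=(v_r-\bar v_r)/\|\na v_r\|_n$ are admissible in \eqref{eq:main}, and
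\[
\int_{\Om\cap B_r(x_0)}e^{\beta'|u_r|^{n'}}dx\ge c\,r^{\,n-\beta'\theta(x_0)^{-1/(n-1)}+o(1)}\longrightarrow\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We have $S>e^{A+H}$. This is Proposition \ref{lower} if $A>-\infty$, and it reads $S>0$ if $A=-\infty$. Let $u_j\in\cB$ be a maximizing sequence that converges weakly and a.e.\ to $u\in\cB$, and write $w_j=w_{u_j}$. We claim that
\begin{equation}\label{eq:tight}
\lim_{t_1\to\infty}\limsup_{j\to\infty}\int_{t_1}^\infty e^{w_j^{n'}-t}dt=0 .
\end{equation}
If not, Proposition \ref{upper} applies along a subsequence, with a fixed $\delta$ and with $L=L_j\to\infty$. Since $\eta(s)=O(1/s)$, it gives $S\le e^{A+H}$, a contradiction.

We have $w_j\to w_u$ a.e., and $w_j^{n'}\le M(t_1)$ for $t\le t_1$. By \eqref{eq:J}, \eqref{eq:tight} and dominated convergence, $J(u)=S$. In particular $u\ne0$. Also $E(u)=1$, since otherwise a multiple of $u$ in $\cB$ would give a larger value. The function $u^*=\beta^{-1/n'}u$ has the required properties.
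\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
(i) Let $h$ be the convolution of $\delta\,1_{[2,\infty)}(\rho)\,\sigma(e^{-\rho})$ with a standard mollifier supported in $[-1,1]$. Since $\sigma(er)\le e\sigma(r)$, condition \eqref{eq:h} holds with the modulus $C\delta\sigma$. For small $\delta>0$, the construction of Section \S4 therefore gives a $C^{1,\sigma}$ domain. As $\int h\,d\rho=\infty$, Lemma \ref{neck}, whose proof does not use the Dini condition, shows that $M(t)-t$ is unbounded above. Finally $|\Om|+S\ge e^{M(t)-t}$, because $|u|\ge w_u(t)$ on a set of measure at least $e^{-t}$. Hence $S=\infty$.

(ii) Let $\Om$ be the domain of Proposition \ref{gap}, with $T$ large. It is a $C^{1,\sigma}$ domain for the modulus in the statement, so $S<\infty$ by Theorem \ref{Main1}. Suppose that $J(u)=S$ for some $u\in\cB$. Proposition \ref{lower} and \eqref{eq:K} give
\[
J(u)\ge e^{A+H}\ge C_0+1 .
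\]
By \eqref{eq:base}, it follows that $\int_{\sqrt T}^\infty e^{w^{n'}-t}dt\ge1$. We apply Proposition \ref{upper} with $\delta=1$ and $t_1=\sqrt T$; its constants do not depend on $T$. Together with Proposition \ref{gap} and \eqref{eq:eps}, it gives $L\ge\sqrt T$ such that
\begin{align*}
e^{A+H}\le J(u)&\le\exp\big(A+H-cg(L)+Cg(L)L^{-1/2}\big)+CL^{-\frac1{n-1}}\\
&\le e^{A+H}-c'g(L)+CL^{-\frac1{n-1}} .
\end{align*}
Thus $g(L)L^{1/(n-1)}$ is bounded by a constant independent of $T$. But
\[
g(L)L^{\frac1{n-1}}=\Big(\frac1L+\frac1T\Big)^{-\frac1{n-1}}\ge\Big(\frac{\sqrt T}2\Big)^{\frac1{n-1}} .
\]
For large $T$ this is a contradiction, so the supremum is not attained.
\end{proof}

\end{document}
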